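\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{\textbf{Theorem}}[section]
\newtheorem{defn}[thm]{\textbf{Definition}}
\newtheorem{prop}[thm]{\textbf{Proposition}}
\newtheorem{lem}[thm]{\textbf{Lemma}}
\newtheorem*{thmn}{\textbf{Theorem}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\textbf{Remark}}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\R{\mathbb{R}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\Nrd{\operatorname{Nrd}}
\def\diag{\operatorname{diag}}
\def\D{\mathcal{D}}
\def\W{\mathcal{W}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\Qbar{\overline{\mathbb{Q}}}
\newcommand{\wt}{\widetilde}
\newcommand{\Hom}{\operatorname{Hom}}

\title{The $p$-adic Labesse--Langlands transfer by restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

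\begin{abstract}
Ludwig constructed a morphism from an eigenvariety for the unit group of a definite quaternion algebra over $\Q$ to an eigenvariety for its norm one subgroup. We give a short proof of her theorem. For an explicit class of target levels, which contains the one she constructs, we restrict overconvergent eigenforms to the subgroup, and a fibre product turns the resulting map on points into a morphism. For an arbitrary Langlands compatible level we combine the same fibre product with the density of classical points. The proof uses no multiplicity formula and no auxiliary eigenvariety.
\end{abstract}
\maketitle

\section{Introduction}
The points of an eigenvariety are the finite slope systems of Hecke eigenvalues on the $p$-adic automorphic forms of a reductive group. When two groups are related by Langlands functoriality, one expects a morphism between their eigenvarieties. Ludwig \cite{Lu} established such a morphism for the transfer of Labesse and Langlands \cite{LL}, which goes from the units of a definite quaternion algebra to the elements of norm one.

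Her proof has three stages. First the multiplicity formulas of \cite{LL} are used to find automorphic members of $L$-packets with controlled level. Then two auxiliary eigenvarieties are built, in order to have the same Hecke algebra and the same weight space on both sides. Finally these are compared by interpolating a map defined on a dense accumulation set of classical points.

In this paper we give a shorter proof, which rests on two observations. The first is that the spaces of $p$-adic forms can be compared directly. The two groups have the same coefficient modules, and corresponding Hecke operators are given by the same coset representatives. So an eigenform restricts to an eigenform or to zero, and the norm theorem of Hasse--Schilling--Maass shows that zero can be avoided by a translation at the bad primes. The second is that the graph of the desired morphism can be written down in advance, and that it always projects isomorphically onto a closed subspace of the source. It only remains to see that this subspace contains every point.

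Restricting classical automorphic forms to the norm one subgroup is an old idea (cf.\ \cite{LL}, \cite{HS}). The closest $p$-adic work is that of Johansson and Ludwig, who note that at principal tame level the overconvergent cohomology of $\SL_2$ is a direct summand of that of $\GL_2$. They still obtain the morphism of eigenvarieties from classical functoriality and interpolation (see Section 1.2 of \cite{JL}). Interpolation theorems go back to Chenevier \cite{Ch2} and were extended in \cite{BC}, \cite{Ha} and \cite{JN}. The conclusion of our Proposition \ref{graph} is a case of Theorem 3.2.1 of Johansson and Newton \cite{JN}, who prove it by placing two eigenvarieties inside a third. Our argument builds no new eigenvariety. It is a coordinate-free form of the embeddings by Hecke operators in Proposition 7.2.8 of Bella\"iche and Chenevier \cite{BC}.

\subsection{Overview of the results}
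Fix a definite quaternion algebra $B$ over $\Q$, a prime $p$ at which $B$ splits, and a finite set $S$ of primes containing $p$ and the primes ramified in $B$. Put $S':=S\setminus\{p\}$. Write $\wt G$ for $B^*$, viewed as an algebraic group, and $G$ for the kernel of the reduced norm $\Nrd$.

A \emph{tame level} for $\wt G$ is a compact open subgroup $\wt K=\prod_{l\neq p}\wt K_l$ of $\wt G(\A_f^p)$ with $\wt K_l=\GL_2(\Z_l)$ for $l\notin S$. By an \emph{idempotent} for $\wt G$ we mean an idempotent $\wt e=\otimes\,\wt e_l\in C_c^\infty(\wt G(\A_f^p),\Qbar)$ with $\wt e_l=\mathbf 1_{\GL_2(\Z_l)}$ for $l\notin S$. An example is the projector $e_{\wt K}$ onto the $\wt K$-fixed vectors. The same conventions apply to $G$, with $\SL_2$ in place of $\GL_2$.

Idempotents $\wt e$ and $e$ give reduced eigenvarieties $\wt\D=\D(\wt e)$ and $\D=\D(e)$ by the work of Buzzard \cite{Bu} and Loeffler \cite{Lo}. They come with weight maps
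\[
\wt\omega:\wt\D\to\wt\W:=\Hom((\Z_p^*)^2,\mathbb G_m),\qquad \omega:\D\to\W:=\Hom(\Z_p^*,\mathbb G_m),
\]
and with homomorphisms $\wt\psi:\wt\cH_S\to\cO(\wt\D)$ and $\psi:\cH_S\to\cO(\D)$ from Hecke algebras. Let $\mu:\wt\W\to\W$ be the map $(\kappa_1,\kappa_2)\mapsto\kappa_1/\kappa_2$, and let $\lambda:\cH_S\to\wt\cH_S$ be the natural homomorphism recalled in Section \ref{hecke}. A \emph{$p$-adic Langlands transfer} is a morphism $\zeta:\wt\D\to\D$ with
\begin{equation}\label{transfer}
\omega\circ\zeta=\mu\circ\wt\omega\qquad\text{and}\qquad\zeta^*\circ\psi=\wt\psi\circ\lambda .
\end{equation}

If $\wt\pi$ is a discrete automorphic representation of $\wt G(\A)$, then each $\wt\pi_v|_{G(\Q_v)}$ is a finite direct sum of irreducible representations \cite{LL}. These form the local packet $\Pi(\wt\pi_v)$. The global packet $\Pi(\wt\pi)$ consists of the irreducible admissible representations $\otimes\pi_v$ of $G(\A)$ with $\pi_v\in\Pi(\wt\pi_v)$ for all $v$.

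\begin{defn}\label{levels}
\begin{enumerate}[(1)]
\item A tame level $K$ for $G$ is \emph{adapted} to $\wt K$ if for every $l\in S'$ and every $\epsilon\in\Z_l^*$ there is an $r\in\wt G(\Q_l)$ with $\Nrd(r)=\epsilon$ and $r^{-1}K_l\,r\subset\wt K_l$.
\item \textup{(\cite[Definition 4.13]{Lu})} The idempotents $\wt e$ and $e$ are \emph{globally Langlands compatible} if, whenever $\wt e\,\wt\pi_f^p\neq0$ and $\tau\in\Pi(\wt\pi_p)$, some automorphic $\pi\in\Pi(\wt\pi)$ satisfies $e\,\pi_f^p\neq0$ and $\pi_p=\tau$.
\end{enumerate}
\end{defn}

\begin{thmn}[Theorem \ref{main}]
Assume that one of the following holds:
\begin{enumerate}[(a)]
\item $e_{\wt K}\wt e=\wt e$ and $e=e_K$, where $K$ is adapted to $\wt K$;
\item $\wt e$ and $e$ are globally Langlands compatible.
\end{enumerate}
Then there is a unique $p$-adic Langlands transfer $\zeta:\wt\D\to\D$, and it takes every classical point to a classical point. For every $\wt e$ there is an $e$ satisfying \textup{(a)}.
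\end{thmn}

Theorem 5.7 of \cite{Lu} is case (b) with $e=e_K$. The assertion about classical points is made there for the subset $Z$ of those whose local component at $p$ is an irreducible unramified principal series.

Case (a) provides a target for every source, and it covers the level constructed in Proposition 4.16 of \cite{Lu}. Its proof involves neither automorphic representations nor the density of classical points. Density enters only in case (b), where the hypothesis itself concerns classical forms.

\subsection{Outline of paper}
Section 2 recalls the definitions and reduces the construction of $\zeta$ to a question about points. Section 3 answers this question in case (a), and Section 4 answers it in case (b). The theorem is deduced in Section 5. No result of \cite{Lu} is used.

\subsection{Notation}
We fix an embedding $\Qbar\subset\Qbar_p$ and an isomorphism $\Qbar_p\cong\C$. Rigid spaces and Hecke algebras are defined over a finite extension $E\subset\Qbar_p$ of $\Q_p$ containing the values of the idempotents. For $l\notin S'$ we identify $B\otimes\Q_l$ with $M_2(\Q_l)$, and we put $\Q_{S'}:=\prod_{l\in S'}\Q_l$. A character of a Hecke algebra \emph{occurs} in a module if the module contains a non-zero eigenvector for it. For a $\Qbar_p$-point $x$ we write $\psi_x$ for the character $h\mapsto\psi(h)(x)$, and likewise $\wt\psi_x$.

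\section{Preliminaries on Hecke algebras and eigenvarieties}

\subsection{Hecke algebras}\label{hecke}
Let $\wt I\subset\GL_2(\Z_p)$ be the group of matrices that are upper triangular modulo $p$. Let $\wt{\mathbb I}$ be the monoid generated by $\wt I$ and the matrices $\diag(p^m,p^n)$ with $m\leq n$. Put $\wt J_p:=\wt I$, and $\wt J_l:=\GL_2(\Z_l)$ for $l\notin S$. The intersections of $\wt I,\wt{\mathbb I},\wt J_l$ with $\SL_2$ are denoted by $I,\mathbb I,J_l$. The groups $\wt J_l$ and $J_l$ are given volume one. Thus the characteristic function $[J_lzJ_l]$ of a double coset $\bigsqcup z_iJ_l$ acts on $J_l$-fixed vectors as $\sum z_i$, and similarly for $\wt J_l$.

The commutative algebra $\wt\cH_S$ is a restricted tensor product over the primes $l\notin S'$. Its factor at $l$ is spanned by the $[\wt J_lz\wt J_l]$ with $z=\diag(l^m,l^n)$ and $m\leq n$. The algebra $\cH_S$ is defined in the same way from the $[J_lzJ_l]$ with $z=\diag(l^{-n},l^n)$ and $n\geq0$. We put $u_0:=[I\diag(p^{-1},p)I]$.

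At $p$ the homomorphism $\lambda$ sends $[IzI]$ to $[\wt Iz\wt I]$. At $l\notin S$ it corresponds under the Satake isomorphisms to the inclusion $T(\Q_l)/T(\Z_l)\subset\wt T(\Q_l)/\wt T(\Z_l)$, where $T\subset\wt T$ are the diagonal tori of $\SL_2\subset\GL_2$.

\begin{lem}\label{cosets}
Let $l\notin S'$, and let $v$ be a $\wt J_l$-fixed vector in a representation of $\GL_2(\Q_l)$, or of $\wt{\mathbb I}$ if $l=p$. Then $\lambda(h)v=hv$ for all $h$ in the factor of $\cH_S$ at $l$.
\end{lem}
\begin{proof}
We drop the index $l$. Let $h=[JzJ]$ with $z$ as above, and write $JzJ=\bigsqcup z_iJ$. Since $\wt J=J\,\wt T(\Z_l)$ and $z$ is diagonal,
\[
\wt Jz\wt J=Jz\wt J=\bigsqcup z_i\wt J .
\]
The union is disjoint because $\det z_i=1$. So it suffices to show that $\lambda(h)=[\wt Jz\wt J]$. For $l=p$ this is the definition. For $l\notin S$, the displayed formula shows that $\wt Jz\wt J$ meets $\SL_2(\Q_l)$ in $JzJ$ and that its elements have unit determinant. Its Satake transform
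\[
t\longmapsto\delta^{1/2}(t)\int_{\Q_l}[\wt Jz\wt J]\left(t\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)\right)db ,
\]
where $\delta$ is the modulus character, is therefore supported on $T(\Q_l)\wt T(\Z_l)$ and agrees on $T(\Q_l)$ with the Satake transform of $h$.
\end{proof}

\subsection{Overconvergent forms}
We spell out the construction of \cite{Lo} for our groups. Let $V$ be a representation of $\wt{\mathbb I}$. The monoid $\wt G(\A_f^p)\times\wt{\mathbb I}$ acts on functions $f:\wt G(\Q)\backslash\wt G(\A_f)\to V$ by
\[
(sf)(g)=s_p\,f(gs).
\]
Let $\mathcal L_{\wt G}(V)$ be the space of functions fixed by some open subgroup. The space of forms of type $\wt e$ is the $\wt\cH_S$-module $M(\wt e,V):=\wt e\,\mathcal L_{\wt G}(V)^{\wt I}$. For a representation $V$ of $\mathbb I$ we define $\mathcal L_G(V)$ and the $\cH_S$-module $M(e,V):=e\,\mathcal L_G(V)^I$ in the same way.

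Let $\kappa=(\kappa_1,\kappa_2)\in\wt\W(\Qbar_p)$. We extend characters of $\Z_p^*$ to $\Q_p^*$ by $p\mapsto1$. Let $\mathcal C_\kappa$ be the space of locally analytic functions $\Z_p\to E$, tensored with $\Qbar_p$, on which $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\wt{\mathbb I}$ acts by
\[
(\gamma\phi)(t)=\kappa_2(\det\gamma)\,(\kappa_1/\kappa_2)(a+ct)\,\phi\Big(\frac{b+dt}{a+ct}\Big).
\]
For $\chi\in\W(\Qbar_p)$ the representation $\mathcal C_\chi$ of $\mathbb I$ is given by the same formula with the factor $\chi(a+ct)$ in front of $\phi$.

We call $\kappa$ \emph{integral}, and write $\kappa=(k_1,k_2)$, if $\kappa_i(y)=y^{k_i}$ on $\Z_p^*$ with $k_i\in\Z$. If moreover $k_1\geq k_2$, the polynomials of degree at most $k_1-k_2$ form a subrepresentation $\mathcal P_\kappa\subset\mathcal C_\kappa$. Likewise the polynomials of degree at most $k$ form $\mathcal P_\chi\subset\mathcal C_\chi$ if $\chi(y)=y^k$ on $\Z_p^*$ with $k\geq0$. From the formulas we read off
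\begin{equation}\label{coeff}
\mathcal C_\kappa|_{\mathbb I}=\mathcal C_{\mu(\kappa)}\qquad\text{and}\qquad\mathcal P_\kappa|_{\mathbb I}=\mathcal P_{\mu(\kappa)} .
\end{equation}

\subsection{Eigenvarieties}
The eigenvariety $\D$ is built with the compact operator $u_0$. It is the reduced relative spectrum of the algebra of Hecke operators acting on a coherent sheaf on $\W\times\A^1$. The construction gives the following properties (Section 5 of \cite{Bu} and Sections 3.11--3.12 of \cite{Lo}).
\begin{enumerate}
\item[(E1)] The space $\D$ is reduced, $\psi(u_0)$ is a unit, and $\nu:=(\omega,\psi(u_0)^{-1}):\D\to\W\times\A^1$ is finite. For every open affinoid $U\subset\W\times\A^1$, the $\cO(U)$-module $\cO(\nu^{-1}(U))$ is generated by $\psi(\cH_S)$.
\item[(E2)] The map $y\mapsto(\omega(y),\psi_y)$ is a bijection from $\D(\Qbar_p)$ to the set of pairs $(\chi,\theta)$ such that $\theta$ occurs in $M(e,\mathcal C_\chi)$ and $\theta(u_0)\neq0$.
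\end{enumerate}
No radius of analyticity appears in (E2), because finite slope eigenspaces do not depend on it (Corollary 3.7.3 of \cite{Lo}). The same statements hold for $\wt\D$, which is built with $\lambda(u_0)$. A point of either eigenvariety is \emph{classical} if $\mathcal P$ is defined for its weight and its character occurs in the space of $\mathcal P$-valued forms.

We say that $x\in\wt\D(\Qbar_p)$ \emph{transfers} to $y\in\D(\Qbar_p)$ if $\omega(y)=\mu(\wt\omega(x))$ and $\psi_y=\wt\psi_x\circ\lambda$. As $\wt\psi_x(\lambda(u_0))\neq0$, a point $x$ of weight $\kappa$ transfers to some $y$ exactly when $\wt\psi_x\circ\lambda$ occurs in $M(e,\mathcal C_{\mu(\kappa)})$.

\begin{prop}\label{graph}
Suppose that every point of $\wt\D$ transfers, or merely that a Zariski-dense set of points does. Then there is a unique $p$-adic Langlands transfer $\zeta:\wt\D\to\D$. If $x$ transfers to $y$, then $\zeta(x)=y$.
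\end{prop}
\begin{proof}
Map $\wt\D$ to $\W\times\A^1$ by $(\mu\circ\wt\omega,\wt\psi(\lambda(u_0))^{-1})$, and let
\[
\Gamma\subset\wt\D\times_{\W\times\A^1}\D
\]
be the closed subspace defined by the equations $\wt\psi(\lambda(h))\otimes1=1\otimes\psi(h)$ for $h\in\cH_S$. These generate a coherent ideal, since affinoid algebras are noetherian. The $\Qbar_p$-points of $\Gamma$ are the pairs $(x,y)$ such that $x$ transfers to $y$. A morphism satisfying (\ref{transfer}) is the same thing as a section of the projection $\Gamma\to\wt\D$.

Let $\operatorname{Sp}(A)\subset\wt\D$ be an open affinoid mapping into an open affinoid $U\subset\W\times\A^1$. Such affinoids cover $\wt\D$ admissibly. By (E1), the part of the fibre product above $\operatorname{Sp}(A)$ is affinoid with ring $A\otimes_{\cO(U)}\cO(\nu^{-1}(U))$, and this ring is generated over $A$ by the elements $1\otimes\psi(h)$. On $\Gamma$ each of them equals an element of $A$. Hence $\Gamma\to\wt\D$ is a closed immersion. Its image is Zariski-dense and $\wt\D$ is reduced, so it is an isomorphism.
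\end{proof}

\section{Restriction to the norm one subgroup}
We use two classical facts about the reduced norm. It maps $\wt G(\Q_l)$ onto $\Q_l^*$ for every prime $l$, and by the theorem of Hasse--Schilling--Maass it maps $B^*$ onto $\Q_{>0}$ (see Chapter II and Th\'eor\`eme III.4.1 of \cite{Vi}).

\subsection{Adapted tame levels}
\begin{lem}\label{exists}
Every tame level $\wt K$ admits an adapted tame level $K$.
\end{lem}
\begin{proof}
For $l\in S'$ let $g_1,\dots,g_n$ represent the finite group $\wt G(\Q_l)/\Q_l^*G(\Q_l)\cong\Q_l^*/\Q_l^{*2}$, and put
\begin{equation}\label{level}
K_l:=G(\Q_l)\cap\bigcap_i g_i^{-1}\wt K_l\,g_i .
\end{equation}
Every element of $\Q_l^*$ is the norm of some $r=cg_i^{-1}$ with $c\in\Q_l^*$, and then $r^{-1}K_l\,r\subset\wt K_l$.
\end{proof}

Formula (\ref{level}) is Ludwig's choice of level. At a prime where $\Nrd(\wt K_l)=\Z_l^*$ we can take $r\in\wt K_l$, so $K_l=\wt K_l\cap G(\Q_l)$ will do. In particular we may have $K_l=\SL_2(\Z_l)$ wherever $\wt K_l=\GL_2(\Z_l)$.

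\subsection{Restricting eigenforms}
\begin{prop}\label{restrict}
Assume that $e_{\wt K}\wt e=\wt e$ and that $K$ is adapted to $\wt K$. Let $V$ be any representation of $\wt{\mathbb I}$ over $\Qbar_p$. If $\theta$ occurs in $M(\wt e,V)$, then $\theta\circ\lambda$ occurs in $M(e_K,V|_{\mathbb I})$.
\end{prop}
\begin{proof}
Let $f\in M(\wt e,V)$ be a non-zero eigenform for $\theta$. It is fixed by $\wt K\times\wt I$. Choose $g\in\wt G(\A_f)$ with $f(g)\neq0$. Since $\A_f^*=\Q_{>0}\cdot\widehat\Z^*$, we can write $\Nrd(g)=\Nrd(\gamma)\,\epsilon$ with $\gamma\in B^*$ and $\epsilon\in\widehat\Z^*$. As $K$ is adapted and $\det\wt J_l=\Z_l^*$, we have $\epsilon=\Nrd(rj)$ for some
\[
r\in\wt G(\Q_{S'})\ \text{ with }\ r^{-1}Kr\subset\wt K,\qquad j\in\prod_{l\notin S'}\wt J_l .
\]
Hence $g=\gamma g_1rj$ with $g_1\in G(\A_f)$.

Let $f'$ be the restriction of $rf$ to $G(\A_f)$. It is non-zero, because
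\[
f'(g_1)=f(g_1r)=j_p\,f(g_1rj)=j_p\,f(g).
\]
The form $rf$ is fixed by $K$, since $r^{-1}Kr\subset\wt K$. As $r$ is supported at $S'$, the form $rf$ is still fixed by $\wt J_l$ for all $l\notin S'$ and is still an eigenvector for $\theta$. Lemma \ref{cosets} now gives
\[
h(rf)=\lambda(h)(rf)=\theta(\lambda(h))\,rf\qquad\text{for all }h\in\cH_S .
\]
Restriction of functions commutes with $G(\A_f^p)\times\mathbb I$. So $f'$ lies in $M(e_K,V|_{\mathbb I})$ and is an eigenform for $\theta\circ\lambda$.
\end{proof}

\section{Classical points}
This section is needed only for case (b).

\subsection{Compatible idempotents}
Let $\kappa=(k_1,k_2)$ be integral with $k_1\geq k_2$. Then $\mathcal P_\kappa=W\otimes\sigma$, where $W=\operatorname{Sym}^{k_1-k_2}\otimes\det^{k_2}$ and $\sigma$ is the character $\gamma\mapsto|a|_p^{k_1-k_2}|\det\gamma|_p^{k_2}$ of $\wt{\mathbb I}$. For $H=\wt G$ or $H=G$, the usual description of algebraic automorphic forms (Section 3.9 of \cite{Lo}) reads
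\begin{equation}\label{dec}
\mathcal L_H(\mathcal P_\kappa)\cong\bigoplus_{\pi}\pi_f^p\otimes(\pi_p\otimes\sigma).
\end{equation}
Here $\pi$ runs, with multiplicity, through the discrete automorphic representations of $H(\A)$ with $\pi_\infty\cong W^*|_{H(\R)}$.

\begin{prop}\label{classical}
Assume that $\wt e$ and $e$ are globally Langlands compatible. If $\theta$ occurs in $M(\wt e,\mathcal P_\kappa)$, then $\theta\circ\lambda$ occurs in $M(e,\mathcal P_{\mu(\kappa)})$.
\end{prop}
\begin{proof}
By (\ref{dec}), $\theta$ occurs in $\wt e\,\wt\pi_f^p\otimes(\wt\pi_p\otimes\sigma)^{\wt I}$ for some $\wt\pi$ with $\wt\pi_\infty\cong W^*$. By Lemma \ref{cosets}, the space $(\wt\pi_p\otimes\sigma)^I$ then contains a non-zero eigenvector for the factor of $\theta\circ\lambda$ at $p$. Projecting to a summand of $\wt\pi_p|_{G(\Q_p)}$, we find such an eigenvector in $(\tau\otimes\sigma)^I$ for some $\tau\in\Pi(\wt\pi_p)$. By compatibility there is an automorphic $\pi\in\Pi(\wt\pi)$ with $\pi_p=\tau$ and $e\,\pi_f^p\neq0$.

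Let $l\notin S$. The unramified representation $\wt\pi_l$ embeds in a principal series, and every element of $\GL_2(\Q_l)$ is an upper triangular matrix times an element of $J_l$. So $\wt\pi_l^{J_l}$ has dimension at most one, and its non-zero subspaces $\pi_l^{J_l}$ and $\wt\pi_l^{\wt J_l}$ coincide. By Lemma \ref{cosets}, the factor of $\cH_S$ at $l$ acts on this line through $\theta\circ\lambda$.

Thus $\theta\circ\lambda$ occurs in $e\,\pi_f^p\otimes(\pi_p\otimes\sigma)^I$. As $\pi_\infty\cong W^*|_{G(\R)}$, this is a summand of $M(e,\mathcal P_{\mu(\kappa)})$ by (\ref{coeff}) and (\ref{dec}).
\end{proof}

\subsection{Density}
The next lemma is standard (Section 6.4 of \cite{Ch1}, Corollary 3.13.3 of \cite{Lo}). We repeat the argument to show that integral weights suffice. It uses two known facts.
\begin{enumerate}
\item[(C1)] The space $\wt\D$ is covered by open affinoids that are finite over connected open affinoids of $\wt\W$. Each irreducible component of $\wt\D$ has dimension two and has Zariski-open image in $\wt\W$ (Section 5 of \cite{Bu}, Section 6.4 of \cite{Ch1}).
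\item[(C2)] A point $x$ of integral weight $(k_1,k_2)$ with $k_1\geq k_2$ is classical if its slope $v_p(\wt\psi_x(\lambda(u_0)))$ is less than $2(k_1-k_2+1)$ (Theorem 3.9.6 and Proposition 2.6.4 of \cite{Lo}).
\end{enumerate}

\begin{lem}\label{dense}
The classical points are Zariski-dense in $\wt\D$.
\end{lem}
\begin{proof}
Let $F$ be their Zariski closure and $Y$ an irreducible component of $\wt\D$. Integral weights are Zariski-dense in $\wt\W$, so by (C1) some point of $Y$ has integral weight $\kappa$. Choose an affinoid neighbourhood $U$ of this point that is finite over a connected open affinoid $X\subset\wt\W$. As $X$ is irreducible of dimension two, $U\cap Y$ maps onto $X$.

The slope is bounded on $U$. By (C2), the image of $U\cap Y\cap F$ therefore contains all integral weights in $X$ with $k_1-k_2$ sufficiently large. These are Zariski-dense in $X$, because they are $p$-adically dense in $\kappa+(p-1)p^N\Z^2\subset X$ for large $N$. Hence $Y\cap F$ has dimension two, and $Y\subset F$.
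\end{proof}

\section{$p$-adic Langlands functoriality}

\begin{thm}\label{main}
Let $\wt e$ and $e$ be idempotents for $\wt G$ and $G$. Assume that one of the following holds:
\begin{enumerate}[(a)]
\item $e_{\wt K}\wt e=\wt e$ and $e=e_K$, where $K$ is adapted to $\wt K$;
\item $\wt e$ and $e$ are globally Langlands compatible.
\end{enumerate}
Then there is a unique $p$-adic Langlands transfer $\zeta:\D(\wt e)\to\D(e)$, and it takes every classical point to a classical point. For every $\wt e$ there is an $e$ satisfying \textup{(a)}.
\end{thm}
\begin{proof}
In case (a), we apply Proposition \ref{restrict} together with (\ref{coeff}) and (E2). Taking $V=\mathcal C_\kappa$ shows that every point transfers. Taking $V=\mathcal P_\kappa$ shows that classical points transfer to classical points.

In case (b), classical points transfer to classical points by Proposition \ref{classical}, and they are Zariski-dense by Lemma \ref{dense}.

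In both cases Proposition \ref{graph} gives $\zeta$. Finally, any $\wt e$ satisfies $e_{\wt K}\wt e=\wt e$ for a tame level $\wt K$ that is small enough at $S'$, and Lemma \ref{exists} supplies $K$.
\end{proof}

\begin{rem}
The level (\ref{level}) is also globally Langlands compatible with $\wt K$. This is Proposition 4.16 of \cite{Lu}, and it was not needed above. It too follows by restriction, given one further fact: if $\wt\pi\otimes(\eta\circ\Nrd)\cong\wt\pi$ for a quadratic idele class character $\eta\neq1$, then $\eta_l\neq1$ at every prime $l$ ramified in $B$. Indeed, the Jacquet--Langlands transfer of $\wt\pi$ is a discrete series at such $l$. By Proposition 6.5 of \cite{LL} it is induced from the quadratic field of $\eta$, so it is a principal series at the primes that split in this field.

Now let $0\neq\varphi\in\wt\pi$ be an automorphic form that is $\wt K$-fixed and $\tau$-isotypic under $G(\Q_p)$. Let $\eta$ run through the characters of the finite group $\A^*/N$, where $N:=\Q^*\A^{*2}\,\Q_{S'}^*\prod_{l\notin S}\Z_l^*$. Since $B$ ramifies at some prime of $S'$, the twists of $\wt\pi$ by these $\eta$ are pairwise non-isomorphic. So $\sum_\eta(\eta\circ\Nrd)\varphi\neq0$, which means that $\varphi(g)\neq0$ for some $g$ with $\Nrd(g)\in N$. As in Section 3 we get $g\in B^*\A^*G(\A)\,r\wt K$ for some $r\in\wt G(\Q_{S'})$ with $r^{-1}Kr\subset\wt K$. Then $(r\varphi)|_{G(\A)}$ is non-zero, $K$-fixed and $\tau$-isotypic. It lies in the image of $\wt\pi$ under restriction, which is a direct sum of automorphic members of $\Pi(\wt\pi)$. Any summand in which it has a non-zero component is the required $\pi$.
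\end{rem}

\end{document}
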